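\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
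\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fini}{\mathrm{fin}}

\begin{document}

\title[Subrepresentations and leading terms of Eisenstein series]
{Subrepresentations of the space of automorphic forms on $\Sp_{2n}$,
$\SO_{2n+1}$ and $\GL_n$ and leading terms of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space of all automorphic forms on $\Sp_{2n}$, $\SO_{2n+1}$ and
$\GL_n$ over a number field. We give an exact formula for the rate of growth of
an automorphic form in terms of the representation that it generates at one
unramified place. We then determine the irreducible subrepresentations of the
space, with their multiplicities, in terms of representations induced from the
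discrete spectrum. They are spanned by leading terms of Eisenstein series, and
every non-zero subrepresentation contains a non-zero sum of leading terms.
Neither holomorphy nor regularity is assumed. We also construct a Hecke
eigenform on $\SL_6$ which is not a sum of leading terms.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the question behind Horinaga's work \cite{Ho1,Ho2}: what are
the subrepresentations of the space of automorphic forms, and when can they be
written with leading terms of Eisenstein series alone? Two general theorems
describe that space. By Langlands \cite{La}, its irreducible
\emph{subquotients} are the constituents of representations induced from cusp
forms. By Franke \cite{Fr}, it is spanned by the Laurent coefficients, of
\emph{all} orders, of Eisenstein series. Sharper results are known for
holomorphic forms \cite{Kl,Shi}. Horinaga conjectured that leading terms suffice
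for nearly holomorphic forms \cite[Conjecture A.2]{Ho1}. He proved this for
$\Sp_{2n}$ and sufficiently regular infinitesimal characters in \cite{Ho2}, and
treated further cases in \cite{Ho3}. His method rests on the embeddings of
highest weight modules into induced representations at the real places.

We work instead with embeddings at the unramified places, and we replace near
holomorphy by irreducibility. The results then hold over every number field and
for every archimedean type.

We need some notation. Let $F$ be a number field with adele ring $\bbA$. Let
$G=G_n$ be $\Sp_{2n}$, split $\SO_{2n+1}$ or $\GL_n$. We call the first two
groups \emph{classical}. Let $\calA(G)$ be the space of automorphic forms on
$G(\bbA)$; for $\GL_n$ we require invariance under the central subgroup
$\bbR_{>0}$. A representation of $G(\bbA)$ means a
$G(\bbA_\fini)\times(\frakg,K_\infty)$-module. Induction, Jacquet modules and
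exponents are always normalized.

Let $\fraka$ be the Euclidean space $\bbR^n$ if $G$ is classical, and its
hyperplane $\sum x_i=0$ if $G=\GL_n$. Let $C\subset\fraka$ be the closed
positive chamber, and put
\[
\|\mu\|_+=\max\{\langle\mu,H\rangle\mid H\in C,\ \|H\|\le 1\}.
\]
The \emph{growth} $g(\varphi)$ of a non-zero $\varphi\in\calA(G)$ is the maximum
of $\|\re\nu\|_+$, where $\nu$ runs through the exponents of the constant terms
of $\varphi$ along the standard parabolic subgroups. It is the exponential rate
at which $\varphi$ fails to be square-integrable (cf.\ \cite[I.4]{MW2}).
Similarly, let $v$ be a finite place and $V$ a representation of $G(F_v)$ of
finite length which is generated by Iwahori-fixed vectors. We write $e(V)$ for
the maximum of $\|\mu\|_+$, where $\mu$ runs through the real parts of the
characters in the Jacquet module of $V$ along the Borel subgroup.

The Hecke operators at almost all places decompose $\calA(G)$ into generalized
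eigenspaces $\calA(G)_c$. Each class $c$ determines finitely many cuspidal
representations of general linear groups. A finite place $v$ is \emph{good} for
$c$ if they are all unramified at $v$. In (\ref{def_eps}) we define a number
$\varepsilon_v(c)\ge0$ from their Satake parameters. It is zero if their unitary
twists are tempered at $v$, but we do not assume the Ramanujan conjecture. Our
first result says that growth is a local invariant.

\begin{thm}[Theorem \ref{growth}]
Let $0\ne\varphi\in\calA(G)_c$ be fixed by an Iwahori subgroup at a good place
$v$. Then the representation $V$ of $G(F_v)$ generated by $\varphi$ satisfies
\[
g(\varphi)^2=e(V)^2-\varepsilon_v(c)^2 .
\]
In particular, no homomorphism between subrepresentations of $\calA(G)$
increases growth.
\end{thm}

A \emph{datum} $D$ consists of a standard Levi subgroup and a discrete
automorphic representation of it, twisted by a character $\lambda_D\in C$. Let
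$I_D$ be the induced representation and $W_D$ the stabilizer of $D$ in the
relative Weyl group. In \S\ref{data} we define a representation $B_D$ from $I_D$
and its intertwining operators. It has a finite filtration whose associated
graded is $I_D$. It is isomorphic to $I_D$ if $W_D$ is trivial or $G=\GL_n$. The
following is the counterpart, for subrepresentations, of Langlands' theorem.

\begin{thm}[Theorem \ref{socle}]
For every irreducible admissible representation $\pi$ of $G(\bbA)$,
\[
\Hom(\pi,\calA(G))\cong\bigoplus_D\Hom(\pi,B_D),
\]
where $D$ runs through the data up to conjugacy. In particular, every
irreducible subrepresentation of $\calA(G)$ embeds in some $I_D$. For $\GL_n$,
the irreducible subrepresentations of $\calA(G)$ are exactly those of the $I_D$.
\end{thm}

Let $E(f,z)$ be the Eisenstein series attached to a twisted discrete
representation of a Levi subgroup. We allow $G$ itself as a Levi subgroup, and
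here we impose no positivity on the twist. A \emph{leading term} is the first
non-zero Laurent coefficient at $t=0$ of $E(f_t,z(t))$. Here $z(t)$ is a
holomorphic arc with $z(0)=0$ which is not contained in a singular hyperplane,
and $f_t$ is a holomorphic family in a finite-dimensional space of sections. Let
$\calE_0(G)$ be the span of all leading terms. Our main theorem is as follows.

\begin{thm}[Theorem \ref{main}]\label{intro_main}
\begin{enumerate}
\item Every automorphic form which generates a semisimple representation of
$G(\bbA)$ lies in $\calE_0(G)$.
\item Every non-zero subrepresentation of $\calA(G)$ has non-zero intersection
with $\calE_0(G)$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The second statement does not follow from the first. For example, the
holomorphic Eisenstein series of weight two on $\Gamma_0(p)$ generates a
representation without any irreducible subrepresentation.
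\item Like the Klingen Eisenstein series of \cite{Ho2}, our Eisenstein series
are induced from discrete representations which need not be cuspidal. Thus
square-integrable forms lie in $\calE_0(G)$ by definition, and we take the
discrete spectrum as given.
\item Theorem \ref{intro_main} does not contain the whole of Horinaga's
conjecture, since a nearly holomorphic form need not generate a semisimple
representation.
\item For classical groups we use Arthur's classification \cite{Ar}. Its
remaining inputs are supplied by the preprints \cite{AGIKMS} and \cite{HD}. The
results for $\GL_n$ do not depend on it.
\end{enumerate}
\end{rem}

Horinaga's conjecture also predicts that the center of $U(\frakg)$ acts
semisimply on nearly holomorphic forms. One may ask whether being an eigenform
is already enough to lie in $\calE_0$. We do not know the answer for the three
families above. For general reductive groups it is negative.

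\begin{prop}[Proposition \ref{SL6}]
There is an automorphic form on $\SL_6(\bbA)$ which is an eigenform of the center
of $U(\frakg)$ and of the Hecke algebras at almost all places, and which does not
lie in $\calE_0(\SL_6)$.
\end{prop}

The proofs start from Franke's filtration \cite{Fr}; see \cite{GG} for recent
work on it. His theorem gives the graded pieces, and the new point is to control
the extensions between them. The closest earlier arguments known to us are those
of Gan and Ichino \cite{GI} and of Chen and Zou \cite{CZ}. They use unramified
components to show, for certain elliptic parameters, that all automorphic
realizations are square-integrable. M{\oe}glin \cite{Mo} studied poles of
Eisenstein series on maximal parabolic subgroups through Arthur parameters.
Lemmas \ref{sort} and \ref{exponent} and Corollary \ref{irred} use the method of
the Zelevinsky classification for classical groups, due to Mui\'c \cite{Mu} and
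Hanzer and Mui\'c \cite{HM}. They are essentially known, and we include proofs in
the form that we need.

\section{Subrepresentations of certain parabolic inductions of $p$-adic groups}
\label{local}

In this section, all groups are taken over a $p$-adic field with uniformizer
$\varpi$ and residue field of order $q$. We let $W$ be the Weyl group of $G$, and
$r_Q$ the Jacquet functor along a standard parabolic subgroup $Q$.

\subsection{Definition}

A representation of finite length is \emph{of Iwahori type} if it is generated by
Iwahori-fixed vectors. Equivalently, each of its irreducible constituents embeds
in an unramified principal series \cite{Bo}. Its \emph{exponents} are the real
parts of the characters in its Jacquet module along the Borel subgroup. It is
\emph{negative} if every exponent is a linear combination of positive roots with
coefficients $\le0$.

For a character $\omega$, let $\langle\omega,d\rangle$ be the character
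$\omega\circ\det$ of $\GL_d$. We consider the families
\begin{equation}\label{def_J}
J(u)=\Delta_1|\det|^{u_1}\times\cdots\times\Delta_l|\det|^{u_l}\rtimes\varrho,
\qquad \Delta_a=\langle\chi_a|\cdot|^{x_a},d_a\rangle,\quad u\in\bbC^l .
\end{equation}
Here $\chi_a$ is unitary and unramified, and $x_a$ is real. We call $x_a$ the
\emph{center} of $\Delta_a$. The representation $\varrho$ of the classical group
$G_m$ is irreducible, of Iwahori type and negative, and its exponents lie in
$(\frac12\bbZ)^m$. For $\GL_n$ we omit $\varrho$ and assume $\sum d_ax_a=0$.

Put $J=J(0)$. Let $x\in\fraka$ be the vector in which each $x_a$ is repeated
$d_a$ times, followed by $m$ zeros. The family is \emph{dominant} if $x\in C$. It
is \emph{almost dominant} if
\begin{itemize}
\item $x_b-x_a<1$ whenever $a<b$, and
\item $x_a>-1/2$ for all $a$, in case $G$ is classical.
\end{itemize}

Suppose that $u=u(z)$ depends linearly on a variable $z$ in a finite-dimensional
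complex vector space. Let $\calO$ be the ring of holomorphic germs at $z=0$. Let
$\calD$ be the $\calO$-module of distributions supported at $0$, that is, of
functionals $\Phi\mapsto(\partial\Phi)(0)$ with $\partial$ a differential
operator with constant coefficients. Realize all $J(u(z))$ on the space of $J$.
Then $G$ acts $\calO$-linearly on $J\otimes\calO$ and on
\[
J\otimes\calD=(J\otimes\calO)\otimes_\calO\calD .
\]
If we filter $\calD$ by order, the graded pieces of $J\otimes\calD$ are sums of
copies of $J$. Therefore
\begin{equation}\label{graded}
\parbox{0.8\textwidth}{every irreducible subquotient of $J\otimes\calD$ is a
subquotient of $J$, and every irreducible subrepresentation of $J\otimes\calD$
embeds in $J$.}
\end{equation}
The same construction and remark apply to global induced representations.

\subsection{Reduction to the dominant case}

\begin{lem}\label{sort}
An almost dominant family is isomorphic, holomorphically near $u=0$, to a
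dominant family. The latter is obtained by permuting the factors
$\Delta_a|\det|^{u_a}$ and, if $G$ is classical, replacing some of them by their
contragredients.
\end{lem}

\begin{proof}
We use two moves. First suppose $0<x_{a+1}-x_a<1$. The centers of linked segments
differ by at least $1$. Hence $\Delta_a\times\Delta_{a+1}$ and
$\Delta_{a+1}\times\Delta_a$ are irreducible \cite[Theorem 4.2]{Ze}. The standard
intertwining operator between their twists is a non-zero meromorphic function of
$u_a-u_{a+1}$. After multiplication by a power of this variable it is holomorphic
and non-zero at $0$, hence an isomorphism. So we may exchange the two factors.

Next suppose that $G$ is classical and $-1/2<x_l<0$. Embed
$\Delta_l\boxtimes\varrho$ in a principal series. The standard operator from
$\Delta_l\rtimes\varrho$ to $\Delta_l^\vee\rtimes\varrho$ is then the restriction
of a product of rank one operators. Their parameters have real part $y$, $2y$,
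$y+y'$ or $y\pm y_0$, where $y,y'$ are coordinates of the exponent of $\Delta_l$
and $y_0\in\frac12\bbZ$. None of these numbers is an integer. So all the rank one
operators are holomorphic and bijective. The same holds in the opposite
direction, and we may replace the last factor by its contragredient.

Both moves preserve almost dominance. Sort the centers into decreasing order by
the first move. If $G$ is classical and the last center is negative, apply the
second move and start again. The number of negative centers drops each time, so
the process stops.
\end{proof}

\subsection{Exponents of subrepresentations}

Suppose that $J(u)$ is dominant. Let $Q$ be the standard parabolic subgroup whose
Levi subgroup $L$ is the centralizer of $x$. By induction in stages,
$J(u)=\Ind_Q^G\Sigma(u)$. Put $\Sigma=\Sigma(0)$.

\begin{lem}\label{exponent}
\begin{enumerate}
\item If $J$ is dominant, then $r_Q(J)=\Sigma\oplus R$. Every exponent $\mu$ of
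$\Sigma$ satisfies $\|\mu\|_+=\|x\|$ and $\langle\mu,x\rangle=\|x\|^2$. Every
exponent of $R$ satisfies $\|\mu\|_+<\|x\|$.
\item If $J$ is almost dominant, then $e(J)=\|x\|$, and $e(V)=\|x\|$ for every
non-zero subrepresentation $V$ of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the Levi subgroup in (\ref{def_J}). By the geometric lemma, the
exponents of $J$ have the form $w(x-\beta)$. Here $\beta$ is a non-negative
combination of positive roots of $M$, and $w\in W$ keeps these roots positive.
Those with $w$ in the Weyl group $W_L$ are the exponents of the quotient $\Sigma$
of $r_Q(J)$. For $H\in C$ with $\|H\|\le1$ we have
\[
\langle w(x-\beta),H\rangle\le\langle wx,H\rangle\le\|x\|.
\]
If $x=0$, then $L=G$ and (1) follows. Let $x\ne0$. Equality forces $wx=\|x\|H$ to
be dominant, so that $wx=x$ and $w\in W_L$. Conversely,
$\langle w(x-\beta),x\rangle=\|x\|^2$ for $w\in W_L$. In particular the center of
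$L$ separates $\Sigma$ from the rest of $r_Q(J)$. This proves (1).

For (2) we may assume that $J$ is dominant, by Lemma \ref{sort}. Frobenius
reciprocity gives a non-zero map $r_Q(V)\to\Sigma$, and we apply (1).
\end{proof}

\begin{cor}\label{irred}
If $G$ is classical and $0<x_a<1/2$ for all $a$, then $J$ is irreducible.
\end{cor}

\begin{proof}
We may assume that $J$ is dominant. Segments with the same center are not linked,
so $\Sigma$ is irreducible. By Lemma \ref{exponent}, exactly one constituent
$V_0$ of $J$, counted with multiplicity, has $e(V_0)=\|x\|$, and $V_0$ is the
socle of $J$. Let $V$ be an irreducible quotient of $J$. Since $-1$ is the
longest element of $W$, passing to the contragredient does not change exponents.
Hence $J^\vee$ is almost dominant and $e(V)=e(V^\vee)=\|x\|$. Thus $V\cong V_0$.
So the socle is a direct summand of $J$, and $J=V_0$.
\end{proof}

\subsection{Subrepresentations of $J\otimes\calD$}

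For $\Delta=\langle\omega,d\rangle$ with $\omega$ unramified and for $j\ge1$, put
\[
p_{\Delta,j}(u)=\sum_{\Delta_a=\Delta}u_a^j+\sum_{\Delta_a^\vee=\Delta}(-u_a)^j .
\]
For $\GL_n$ we omit the second sum. The next proposition limits the derivatives
that can occur in an irreducible subrepresentation.

\begin{prop}\label{kill}
Suppose that $J$ is almost dominant. Then every irreducible subrepresentation $V$
of $J\otimes\calD$ is annihilated by all the functions $p_{\Delta,j}(u(z))$.
\end{prop}

\begin{proof}
The moves of Lemma \ref{sort} do not change the $p_{\Delta,j}$, so we may assume
that $J$ is dominant. The inclusion of $V$ corresponds to an $L$-map
\[
\iota\colon r_Q(V)\longrightarrow\Sigma\otimes\calD .
\]
It factors through the summand of $r_Q(V)$ whose exponents satisfy
$\langle\mu,x\rangle=\|x\|^2$. By (\ref{graded}) and Lemma \ref{exponent}, this
summand is isomorphic to a subrepresentation of $\Sigma$.

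An element $b$ of the Bernstein center of $L$ acts on $\Sigma(u)$ by a scalar
$b(u)$. It therefore acts on the image of $\iota$ both as $b(0)$ and as
multiplication by $b(u(z))$. Hence $b(u(z))-b(0)$ lies in the annihilator
$\Ann(V)\subset\calO$.

Fix a factor of $L$. It contains the $\Delta_a$ with one given center $y$, where
$y=0$ for the classical factor. Let $b$ be the trace of the $k$-th power of the
Satake parameter of this factor, in the standard representation. Then
\begin{equation}\label{center}
b(u)-b(0)=\sum_{\Delta}\sum_{j\ge1}t_k(\Delta)\,\frac{(-k\log q)^j}{j!}\,
p_{\Delta,j}(u),
\end{equation}
where $\Delta$ runs through the characters $\langle\omega,d\rangle$ with center
$y$, and
\[
t_k(\langle\omega,d\rangle)=\omega(\varpi)^k\sum_{i=0}^{d-1}q^{k(i-(d-1)/2)} .
\]
The ideal $\Ann(V)$ has finite codimension, so (\ref{center}) is a finite sum
modulo $\Ann(V)$. The functions $k\mapsto k^jt_k(\Delta)$ on the positive
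integers are linearly independent. Indeed, in a relation choose
$\Delta=\langle\omega,d\rangle$ with $d$ maximal; the exponential
$(\omega(\varpi)q^{(d-1)/2})^k$ occurs for no other $\Delta$ of the relation.
Hence $p_{\Delta,j}(u(z))\in\Ann(V)$ for every $\Delta$ with center $y$.

It remains to treat negative centers for classical $G$. For these we use
$p_{\Delta^\vee,j}=(-1)^jp_{\Delta,j}$.
\end{proof}

\section{Filtration of the space of automorphic forms and main theorems}

In this section, we recall the global results that we use and give the precise
statements of our theorems.

\subsection{Definition}\label{data}

Let $\rho=\tau|\det|^s$, where $\tau$ is a unitary cuspidal representation of a
general linear group and $s$ is real. We write $\rho[d]$ for the twisted Speh
representation whose cuspidal support is the segment
\[
\rho|\det|^{-(d-1)/2},\ \ldots,\ \rho|\det|^{(d-1)/2}.
\]
For $s=0$ these representations make up the discrete spectrum \cite{MW1}. A
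\emph{datum} is a pair $D=(M,\sigma)$ with
\[
M=\GL_{n_1}\times\cdots\times\GL_{n_h}\times G_m,\qquad
\sigma=\rho_1[d_1]\boxtimes\cdots\boxtimes\rho_h[d_h]\boxtimes\pi_0 .
\]
Here $\rho_i=\tau_i|\det|^{s_i}$, and $\pi_0$ is an irreducible representation in
the discrete spectrum of $G_m$. Let $\lambda_D$ be the vector in which each $s_i$
is repeated $n_i$ times, followed by $m$ zeros. We require $\lambda_D\in C$. For
$\GL_n$ we omit $\pi_0$, and $\sigma$ is trivial on the central $\bbR_{>0}$.

Let $P$ be the standard parabolic subgroup with Levi subgroup $M$. For
$z=(z_i)\in\fraka_{M,\bbC}$, let $I_D(z)$ be induced from $P$ by the
$\sigma$-isotypic part of the twisted discrete spectrum, twisted further by
$\prod|\det|^{z_i}$. Put $I_D=I_D(0)$. We write $I_{D,v}(z)$ for the
corresponding representation induced from $\sigma_v$. For $f\in I_D$ we have the
Eisenstein series $E(f,z)$. It is meromorphic, with singularities along root
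hyperplanes \cite{MW2,BL}.

The group $W_D$ consists of the signed permutations of the $\rho_i[d_i]$ which
fix $\sigma$. A sign change stands for the contragredient, and there are no signs
for $\GL_n$. So $W_D$ is a product of symmetric and hyperoctahedral groups, and
it acts on $\fraka_{M,\bbC}$ as a reflection group. Take $\calO$ and $\calD$ on
this space. The maximal ideal $\frakm_D$ of $\calO^{W_D}$ is generated by the
power sums
\[
P_{\rho,d,j}(z)=\sum_{(\rho_i,d_i)=(\rho,d)}z_i^j
+\sum_{(\rho_i^\vee,d_i)=(\rho,d)}(-z_i)^j,\qquad j\ge1 .
\]
Again we omit the second sum for $\GL_n$.

An element $w\in W_D$ fixes $\lambda_D$. So the intertwining operator $M(w,z)$ is
induced from the centralizer of $\lambda_D$, where $z=0$ lies on the unitary axis
up to a twist. It is therefore holomorphic at $0$. We let $W_D$ act on
$I_D\otimes\calO$ by $(wf)(wz)=M(w,z)f(z)$, and on $\calD$ by transport of
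structure. This gives an action on
\[
\calI_D=I_D\otimes\calD
\]
which commutes with $G(\bbA)$ and with $\calO^{W_D}$. Put
\[
\calH=\{\delta\in\calD\mid\frakm_D\delta=0\},\qquad
B_D=(I_D\otimes\calH)^{W_D}=\{\xi\in\calI_D^{W_D}\mid\frakm_D\xi=0\}.
\]

\begin{lem}\label{BD}
The representation $B_D$ has a finite filtration whose associated graded is
isomorphic to $I_D$. If $W_D$ is trivial or $G=\GL_n$, then $B_D\cong I_D$.
\end{lem}

\begin{proof}
Filter $\calH$ by order, with graded pieces $\calH_j$. The graded pieces of $B_D$
are $(I_D\otimes\calH_j)^{W_D}$, where $w$ acts on $I_D$ by $M(w,0)$. By
Chevalley's theorem, $\bigoplus_j\calH_j$ is the regular representation of $W_D$.
This gives the first statement, and the second for trivial $W_D$. For general
linear groups, unitary induction is irreducible \cite{Be,Ba}. So $W_D$ acts on
$I_D$ by a character, and exactly one graded piece is non-zero.
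\end{proof}

\subsection{Franke's filtration}

For $r\ge0$, let $\calA^{\le r}$ and $\calA^{<r}$ be the subrepresentations of
$\calA(G)$ which consist of $0$ and the forms of growth $\le r$ and $<r$,
respectively. Let $D$ be a datum with $\|\lambda_D\|=r$. Fix a generic vector
$\eta\in\fraka_{M,\bbC}$. For $f\in I_D$ and
$\delta\colon\Phi\mapsto(\partial\Phi)(0)$, let $\Eis(f\otimes\delta)$ be the
coefficient of $t^0$ in $(\partial E)(f,t\eta)$, taken modulo $\calA^{<r}$.

\begin{thm}[{\cite[Theorem 14]{Fr}}]\label{franke}
The maps $\Eis\colon\calI_D\to\calA^{\le r}/\calA^{<r}$ are
$G(\bbA)$-equivariant and $W_D$-invariant. They induce an isomorphism
\[
\bigoplus_{\|\lambda_D\|=r}\calI_D^{W_D}\ \cong\ \calA^{\le r}/\calA^{<r},
\]
where $D$ runs through the data up to conjugacy.
\end{thm}

Franke filters by the projections of the exponents to $C$. He allows any ordering
which is strictly compatible with the dominance order. The projection of $\mu$
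has norm $\|\mu\|_+$, and the norm is strictly increasing on $C$ for the
dominance order. So our filtration is one of his. His colimit is the sum of the
coinvariants of the finite groups $W_D$, which we identify with the invariants.

\subsection{Decomposition according to Hecke eigenvalues}

We use the following part of Arthur's classification.

\begin{thm}\label{arthur}
Let $\pi_0$ be a discrete automorphic representation of a classical group $G_m$.
There is a formal sum $\psi=\boxplus_j\tau_j[b_j]$, with $\tau_j$ unitary,
cuspidal and self-dual, which has the same Satake parameters as $\pi_0$ at almost
all places. Let $v$ be a finite place at which all $\tau_j$ are unramified. Write
\[
\psi_v=\psi_0\oplus\bigoplus_a
\left(\chi_a|\cdot|^{x_a}\oplus\chi_a^{-1}|\cdot|^{-x_a}\right)[d_a],
\]
with $\chi_a$ unitary, $0<x_a<1/2$, and $\psi_0$ bounded on the Weil group. Then:
\begin{enumerate}
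\item $\pi_{0,v}$ is a constituent of
$\left(\times_a\langle\chi_a|\cdot|^{x_a},d_a\rangle\right)\rtimes\varrho$ for
some $\varrho$ in the packet $\Pi_{\psi_0}$.
\item The members of $\Pi_{\psi_0}$ are Aubert duals of irreducible tempered
representations.
\item Exactly one member of $\Pi_{\psi_0}$ is spherical, and it has the Satake
parameter of $\psi_0$.
\end{enumerate}
\end{thm}

For $\psi$ and (1), see \cite[Theorem 1.5.2]{Ar}. For (2), see \cite[\S7.1]{Ar}
and \cite{AGIKMS}. For (3), see \cite[Proposition 7.4.1]{Ar} and
\cite[Lemma 4.1.1]{Ta}. Suppose that $\varrho\in\Pi_{\psi_0}$ is of Iwahori type.
Aubert duality acts on exponents by the longest Weyl element, so $\varrho$ is
negative by (2) and Casselman's criterion. Its exponents lie in
$(\frac12\bbZ)^m$, by the classification of tempered representations
\cite{KL,MT}. Thus $\varrho$ satisfies the conditions in (\ref{def_J}).

A \emph{class} $c$ is a family of Satake parameters, taken up to changes at
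finitely many places. Let $\calA(G)_c$ be the corresponding generalized
eigenspace of the Hecke algebras. Every $G(\bbA_\fini)$-stable subspace of
$\calA(G)$ is the direct sum of its intersections with the $\calA(G)_c$. Every
datum has a class. Theorem \ref{franke} remains true for the intersections
$\calA_c^{\le r}$ and $\calA_c^{<r}$ with $\calA(G)_c$, if we keep only the data
of class $c$.

Let $D$ have class $c$. Let $\Supp(c)$ be the multiset union of the segments of
the $\rho_i[d_i]$ and, for classical $G$, those of the $\rho_i^\vee[d_i]$ and the
$\tau_j[b_j]$. By \cite{JS}, it depends only on $c$. In particular there are only
finitely many possibilities for the $\rho_i[d_i]$, and the filtration of
$\calA(G)_c$ is finite.

A finite place $v$ is \emph{good} for $c$ if all members of $\Supp(c)$ are
unramified at $v$. They then determine a Satake parameter $c_v$ for $G$. Let
$\pi(c_v)$ be the irreducible spherical representation with this parameter. For
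$\rho=\tau|\det|^s\in\Supp(c)$, write the absolute values of the Satake
eigenvalues of $\tau_v$ as $q_v^{-\varepsilon_a(\rho)}$. We have
$\sum_a\varepsilon_a(\rho)=0$, and $|\varepsilon_a(\rho)|<1/2$ by \cite{JS}. Put
\begin{equation}\label{def_eps}
\varepsilon_v(c)^2=\frac1\kappa\sum_{\rho\in\Supp(c)}\sum_a\varepsilon_a(\rho)^2,
\end{equation}
where $\kappa=2$ for classical $G$ and $\kappa=1$ for $\GL_n$.

\subsection{Main theorems}

\begin{thm}\label{growth}
\begin{enumerate}
\item Let $v$ be good for $c$. Let $0\neq\varphi\in\calA(G)_c$ be fixed by an
Iwahori subgroup of $G(F_v)$, and let $V$ be the representation of $G(F_v)$ that
it generates. Then
\[
e(V)^2=g(\varphi)^2+\varepsilon_v(c)^2 .
\]
\item Let $X\subset\calA(G)$ be stable under $G(\bbA_\fini)$. Every
$G(\bbA_\fini)$-equivariant map $X\to\calA(G)$ sends $X\cap\calA^{\le r}$ into
$\calA^{\le r}$, for every $r$.
\end{enumerate}
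\end{thm}

The proof is given in \S\ref{pf_growth}.

\begin{thm}\label{socle}
\begin{enumerate}
\item Let $D$ have class $c$. Suppose that $\pi(c_v)$ embeds in $I_{D,v}$ at one
good place $v$. This holds, for example, if $I_{D,v}$ is irreducible and
spherical. Then $\|\lambda_D\|$ is minimal among the data of class $c$, and
$E(f,z)$ is holomorphic at $z=0$ for all $f\in I_D$.
\item For every irreducible admissible representation $\pi$ of $G(\bbA)$,
Eisenstein series give an isomorphism
\[
\bigoplus_D\Hom(\pi,B_D)\cong\Hom(\pi,\calA(G)).
\]
Every $D$ which contributes satisfies the hypothesis of (1).
\item Let $G=\GL_n$. Let $D(c)$ be the datum given by the unique partition of
$\Supp(c)$ into pairwise unlinked segments. Then the socle of $\calA(G)_c$ is
isomorphic to the socle of $I_{D(c)}$.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{pf_socle}. For a finite set $S$ of finite places,
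put $G_S=\prod_{v\in S}G(F_v)$.

\begin{thm}\label{main}
Let $c$ be a class and $T$ a finite set of places. There is a finite set $S$ of
good places, disjoint from $T$, such that $\calE_0(G)$ contains every irreducible
$G_S$-subrepresentation of $\calA(G)_c$ which has non-zero Iwahori-fixed vectors.
Consequently:
\begin{enumerate}
\item $\calE_0(G)$ contains every irreducible subrepresentation of $\calA(G)$.
\item $\calE_0(G)\cap X\ne0$ for every non-zero $G(\bbA_\fini)$-stable subspace
$X$ of $\calA(G)$.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{pf_main}. It uses only leading terms along straight
lines, at points of the closed positive chamber.

\section{Local components at good places and the growth of automorphic forms}

In this section, we apply \S\ref{local} to the graded pieces of Franke's
filtration. As a representation of $G(F_v)$, the space $\calI_D$ is a direct sum
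of copies of $I_{D,v}\otimes\calD$.

\subsection{The local components}

\begin{prop}\label{component}
Let $D$ have class $c$, and let $v$ be good. Then either $I_{D,v}$ has no
non-zero Iwahori-fixed vector, or $I_{D,v}(z)=J(u(z))$ for an almost dominant
family with
\[
\|x\|^2=\|\lambda_D\|^2+\varepsilon_v(c)^2 .
\]
In both cases $e(\pi(c_v))^2\le\|\lambda_D\|^2+\varepsilon_v(c)^2$.
\end{prop}

\begin{proof}
Let $\chi_{i,a}|\cdot|^{\varepsilon_{i,a}}$, with $\chi_{i,a}$ unitary, be the
unramified characters attached to $\tau_{i,v}$. The representation
\[
\times_a\langle\chi_{i,a}|\cdot|^{s_i+\varepsilon_{i,a}},d_i\rangle
\]
is irreducible, because its centers differ by less than $1$. So it is the local
component of $\rho_i[d_i]$. We give each of its factors the variable $u=z_i$.

For classical $G$, take $\varrho$ as in Theorem \ref{arthur} (1). If $\varrho$ is
not of Iwahori type, we are in the first case. Otherwise $\pi_{0,v}$ is the whole
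induced representation in that theorem, by Corollary \ref{irred}. We give each of
its factors the variable $u=0$.

The resulting family is almost dominant, since $\lambda_D\in C$ and all the
$\varepsilon_{i,a}$ and $x_a$ have absolute value less than $1/2$. Since
$\sum_a\varepsilon_{i,a}=0$, we get
\[
\|x\|^2=\sum_in_is_i^2+\sum_{i,a}d_i\varepsilon_{i,a}^2+\sum_ad_ax_a^2
=\|\lambda_D\|^2+\varepsilon_v(c)^2 .
\]
Finally, replace $\varrho$ by the spherical member of $\Pi_{\psi_0}$. We obtain
an almost dominant $J$ with the same $x$, and $\pi(c_v)$ is a constituent of it.
The last statement now follows from Lemma \ref{exponent}.
\end{proof}

Combining this with (\ref{graded}), Lemma \ref{exponent} and Theorem
\ref{franke}, we obtain:

\begin{cor}\label{separate}
Let $v$ be good for $c$. Let $V$ be an irreducible representation of $G(F_v)$ of
Iwahori type.
\begin{enumerate}
\item If $V$ is a subquotient of $\calA_c^{\le r}$, then
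$e(V)^2\le r^2+\varepsilon_v(c)^2$. The inequality is strict if $V$ is a
subquotient of $\calA_c^{<r}$.
\item If $V$ embeds in $\calA_c^{\le r}/\calA_c^{<r}$, then
$e(V)^2=r^2+\varepsilon_v(c)^2$.
\end{enumerate}
\end{cor}

\subsection{Proof of Theorem \ref{growth}}\label{pf_growth}

By Harish-Chandra's finiteness theorem, $V$ is admissible. It is generated by one
Iwahori-fixed vector, so it has finite length and is of Iwahori type. Put
$r=g(\varphi)$. Then $V\subset\calA_c^{\le r}$, and Corollary \ref{separate} (1)
gives $e(V)^2\le r^2+\varepsilon_v(c)^2$. The image of $V$ in
$\calA_c^{\le r}/\calA_c^{<r}$ is non-zero. Applying Corollary \ref{separate} (2)
to an irreducible subrepresentation of this image, we get equality.

For (2), note that the map preserves classes. So it suffices to consider
$\varphi\in X\cap\calA(G)_c$ with non-zero image $\varphi'$. Choose a good place
$v$ at which $\varphi$ is spherical. The representation of $G(F_v)$ generated by
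$\varphi'$ is a quotient of that generated by $\varphi$. By (1),
$g(\varphi')\le g(\varphi)$. \qed

\subsection{Irreducibility at several places}

\begin{prop}\label{several}
Let $c$ be a class and $T$ a finite set of places. There is a non-empty finite
set $S$ of good places, disjoint from $T$, with the following property. For every
$D$ of class $c$, the ideal $\frakm_D$ annihilates every irreducible
$G_S$-subrepresentation of $\calI_D$ which has non-zero Iwahori-fixed vectors.
\end{prop}

\begin{proof}
Enlarge $T$ so that all places outside $T$ are good. Let $\mathcal R$ be the
finite set of all $\rho_i$ (and $\rho_i^\vee$, for classical $G$) which occur in
data of class $c$. Write $c_v(\rho)$ for the Satake parameter of $\rho_v$. We
claim that the functions
\[
(v,k)\longmapsto\tr(c_v(\rho)^k),\qquad v\notin T,\ k\ge1,
\]
for $\rho\in\mathcal R$ are linearly independent.

Suppose that they satisfy a relation with coefficients $a_\rho$. Choose
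$\rho_0=\tau_0|\det|^{s_0}$ with $a_{\rho_0}\ne0$ and $s_0$ minimal. Multiply the
relation by $\tr(c_v(\tau_0^\vee)^k)q_v^{-ks}\log q_v$ and sum over $(v,k)$. This
gives
\[
\sum_\rho a_\rho\,\frac{d}{ds}\log L^T(s,\rho\times\tau_0^\vee)=0 .
\]
At $s=1-s_0$ the $L$-function for $\rho_0$ has a pole. The others are holomorphic
and non-zero there \cite{JS,Sha}. This contradiction proves the claim. Choose a
non-empty finite $S$ such that the functions stay independent when $v$ is
restricted to $S$.

Let $V\subset\calI_D$ be as in the statement, and let $v\in S$. As a
representation of $G(F_v)$, it is a sum of irreducible representations of Iwahori
type. By Propositions \ref{component} and \ref{kill}, it is annihilated by
\[
\sum_\omega\omega(\varpi_v)^k\,p_{\langle\omega,d\rangle,j}(u(z))
=\sum_{\rho\in\mathcal R}\tr(c_v(\rho)^k)\,P_{\rho,d,j}(z)
\]
for all $d$, $j$ and $k$. By the choice of $S$, it is annihilated by every
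$P_{\rho,d,j}$. These generate $\frakm_D$.
\end{proof}

\section{Constant terms and leading terms of Eisenstein series}

In this section, we pass from the graded pieces to actual automorphic forms. In
the first two subsections we fix a datum $D$ of class $c$, and put
$\lambda=\lambda_D$ and $r=\|\lambda\|$.

\subsection{Polar parts have smaller growth}

Consider meromorphic germs $\Phi$ at $0\in\fraka_{M,\bbC}$ with poles along root
hyperplanes. A \emph{Laurent functional} is a finite sum of maps
\[
\Phi\longmapsto\text{the coefficient of $t^0$ in }a(t)\,(\partial\Phi)(t\eta),
\]
where $a$ is a meromorphic germ, $\partial$ has constant coefficients and $\eta$
is generic. Its restriction to $\calO$ lies in $\calD$. The next lemma is
implicit in Franke's proof of Theorem \ref{franke}.

\begin{lem}\label{laurent}
Let $\ell$ be a Laurent functional and $f\in I_D$. Then $\ell(E(f,\cdot))$ lies
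in $\calA_c^{\le r}$, and its class modulo $\calA_c^{<r}$ is
$\Eis(f\otimes\ell|_\calO)$.
\end{lem}

\begin{proof}
Put $\varphi=\ell(E(f,\cdot))$. It has class $c$, since the Hecke operators at
almost all places act on $E(f,z)$ by holomorphic functions of $z$. The map $\Eis$
is itself defined by Laurent functionals. So it suffices to show that
$\varphi\in\calA^{\le r}$, and that $\varphi\in\calA^{<r}$ if $\ell|_\calO=0$.

Let $Q\supset P$ be the standard parabolic subgroup whose Levi subgroup $L$ is
the centralizer of $\lambda$. Up to a character of $L$, the representation
$\sigma$ is unitary. Hence the Eisenstein series $E^Q(f,z)$ from $P$ to $Q$ is
holomorphic at $0$ \cite[Chapter VI]{MW2}. If $r=0$, then $Q=G$ and we are done.
Let $r>0$.

The constant term along a standard parabolic subgroup $P'$ is
\begin{equation}\label{const}
E(f,z)_{P'}=\sum_wE^{P'}(M(w,z)f_{P_w},wz);
\end{equation}
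see \cite[\S6]{BL}. Here $w$ runs through the shortest representatives of the
double cosets $W_{M'}\backslash W/W_M$, and $f_{P_w}$ is the constant term of $f$
along the standard parabolic subgroup with Levi subgroup $M\cap w^{-1}M'w$. By
the criterion for square-integrability \cite[Lemma I.4.11]{MW2}, the exponents of
$f_{P_w}$ have real part $\lambda-\beta$. Here $\beta$ is the restriction of a
non-negative combination of positive roots of $M$, and $w$ keeps these roots
positive.

Apply $\ell$ to (\ref{const}), and let $\nu$ be an exponent of the term indexed
by $w$. Let $H\in C$ with $\|H\|\le1$. Its orthogonal projection $H'$ to
$\fraka_{M'}$ lies in $C$, and
\[
\langle\re\nu,H\rangle=\langle w(\lambda-\beta),H'\rangle
\le\langle w\lambda,H'\rangle\le r .
\]
Thus $\varphi\in\calA^{\le r}$. Equality forces $w\lambda=rH'$ to be dominant.
Then $w\lambda=\lambda\in\fraka_{M'}$, which means that $w\in W_L$ and
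$P'\subset Q$.

Suppose that $g(\varphi)=r$. By transitivity of constant terms, $\varphi_Q$ then
has an exponent $\nu$ with $\langle\re\nu,\lambda\rangle=r^2$. For $P'=Q$, only
the term $w=1$ can have such an exponent. This term is $\ell(E^Q(f,\cdot))$, and
it vanishes if $\ell|_\calO=0$.
\end{proof}

\subsection{The elements of $B_D$ as limits}

\begin{prop}\label{limit}
Let $\xi\in B_D$, and let $\eta$ be generic. There is a meromorphic family $f_t$
in a finite-dimensional subspace of $I_D$ such that the expansion
$E(f_t,t\eta)=\sum_j\varphi_jt^j$ satisfies
\[
\varphi_j\in\calA_c^{<r}\quad(j<0),\qquad
\varphi_0\equiv\Eis(\xi)\pmod{\calA_c^{<r}} .
\]
\end{prop}

\begin{proof}
By Chevalley's theorem, $\calO$ is free over $\calO^{W_D}$, with a basis of
$\#W_D$ homogeneous polynomials $h_k$. For $\Phi\in\calO$, write
$\Phi=\sum_kh_k\Phi_k$ with $\Phi_k$ invariant, and put
$\delta_k(\Phi)=\Phi_k(0)$. The $\delta_k$ form a basis of $\calH$. Since
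$B_D\subset I_D\otimes\calH$, it suffices by linearity to prove the statement
with $f\otimes\delta_k$ in place of $\xi$.

For $w\in W_D$ we have
\[
\Phi(tw\eta)=\sum_kt^{\deg h_k}h_k(w\eta)\Phi_k(t\eta).
\]
The square matrix $(h_k(w\eta))$ is invertible, since $W_D$ acts freely on the
orbit of $\eta$ and every function on this orbit comes from a polynomial. So
there are constants $a_{k,w}$ with
\[
\Phi_k(t\eta)=t^{-\deg h_k}\sum_wa_{k,w}\Phi(tw\eta).
\]
Let $\ev_{t\eta}\in\calD[[t]]$ be the expansion of $\Phi\mapsto\Phi(t\eta)$. The
last identity gives
\[
t^{-\deg h_k}\sum_wa_{k,w}\,\ev_{tw\eta}=\delta_k+O(t).
\]
Now put
\[
f_t=t^{-\deg h_k}\sum_wa_{k,w}\,M(w^{-1},tw\eta)f .
\]
The element $w^{-1}$ sends $f\otimes\ev_{tw\eta}$ to
$M(w^{-1},tw\eta)f\otimes\ev_{t\eta}$. Since $\Eis$ is $W_D$-invariant, we get
\[
\Eis(f_t\otimes\ev_{t\eta})=\Eis(f\otimes\delta_k)+O(t).
\]
By Lemma \ref{laurent}, the left hand side is $\sum_j\varphi_jt^j$ modulo
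$\calA_c^{<r}$.
\end{proof}

\subsection{Proof of Theorem \ref{socle}}\label{pf_socle}

(1) If $I_{D,v}$ is irreducible and spherical, then it is $\pi(c_v)$ by Theorem
\ref{arthur} (3). Assume now that $\pi(c_v)$ embeds in $I_{D,v}$, and put
$r=\|\lambda_D\|$. By Proposition \ref{component} and Lemma \ref{exponent},
\[
r^2+\varepsilon_v(c)^2=e(\pi(c_v))^2\le\|\lambda_{D'}\|^2+\varepsilon_v(c)^2
\]
for every $D'$ of class $c$. So $r$ is minimal, and $\calA_c^{<r}=0$.

By Lemma \ref{laurent}, every Laurent functional which vanishes on $\calO$ now
kills $E(f,\cdot)$. In particular no derivative of $E(f,z)$ has a pole along a
generic line through $0$. Evaluate at a point of $G(\bbA)$, and write the result
as $\Psi/\Theta$, where $\Psi\in\calO$ and $\Theta$ is a product of linear forms.
Let $\Psi_j$ be a homogeneous component of $\Psi$. Every partial derivative of
$\Psi_j/\Theta$ of negative degree vanishes. So $\Psi_j/\Theta$ is a polynomial
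for every $j$. Hence $\Theta$ divides $\Psi$, and $E(f,z)$ is holomorphic at $0$.

(2) Let $c$ be the class of $\pi$. We may assume $\calA(G)_c\ne0$, since
otherwise both sides vanish. Let $r_0$ be the least value of $\|\lambda_D\|$ on
the data of class $c$. Suppose that $\pi$ embeds in $\calI_D$. By (\ref{graded})
it embeds in $I_D$. Since $\pi_v=\pi(c_v)$ for almost all $v$, part (1) applies
and gives $\|\lambda_D\|=r_0$.

So $\pi$ has no non-zero map to any graded piece of $\calA(G)_c$ except the
lowest one. The lowest piece is the subspace $\calA_c^{\le r_0}$. Therefore
\[
\Hom(\pi,\calA(G))=\Hom(\pi,\calA_c^{\le r_0})
\cong\bigoplus_D\Hom(\pi,\calI_D^{W_D}).
\]
Choose $S$ as in Proposition \ref{several}, disjoint from the ramified places of
$\pi$. The restriction of $\pi$ to $G_S$ is a sum of irreducible spherical
representations. Hence every map $\pi\to\calI_D^{W_D}$ takes values in $B_D$.

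(3) The data of class $c$, up to conjugacy, correspond to the partitions of
$\Supp(c)$ into segments. Exactly one partition has no linked pair \cite{Ze}. The
number
\[
\|\lambda_D\|^2+\sum_i\frac{n_i}{d_i}\cdot\frac{d_i^3-d_i}{12}
\]
is the squared norm of the real part of the cuspidal support, so it depends only
on $c$. Replacing two linked segments by their union and intersection increases
the second summand, by convexity. Hence $D(c)$ is the only datum with minimal
$\|\lambda_D\|$. Now apply (1), (2) and Lemma \ref{BD}. \qed

\subsection{Proof of Theorem \ref{main}}\label{pf_main}

Take $S$ as in Proposition \ref{several}. Let $V\subset\calA(G)_c$ be an
irreducible $G_S$-subrepresentation with non-zero Iwahori-fixed vectors. Let
$0\ne\varphi\in V$, and put $r=g(\varphi)$. By irreducibility, $V$ embeds in
\[
\calA_c^{\le r}/\calA_c^{<r}\cong\bigoplus_D\calI_D^{W_D}.
\]
By Proposition \ref{several}, the image of $\varphi$ is a finite sum
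$\sum_D\xi_D$ with $\xi_D\in B_D$. Proposition \ref{limit} gives expansions
\[
E(f_{D,t},t\eta_D)=\sum_j\varphi_{D,j}t^j
\]
for which the finitely many forms
\begin{equation}\label{errors}
\varphi_{D,j}\quad(j<0),\qquad \varphi-\sum_D\varphi_{D,0}
\end{equation}
all lie in $\calA_c^{<r}$.

We remove these error terms by an operator at a single place $v\in S$. Regard
them as one vector $\theta$ in a finite direct sum of copies of $\calA_c^{<r}$.
Let $\Lambda$ be the group algebra $\bbC[G(F_v)]$. The module $\Lambda\varphi$ is
a sum of copies of one irreducible representation $V_v$, and $V_v$ embeds in
$\calA_c^{\le r}/\calA_c^{<r}$. By Corollary \ref{separate}, $V_v$ is not a
subquotient of $\Lambda\theta$. So the common quotient
\[
\Lambda/(\Ann_\Lambda(\varphi)+\Ann_\Lambda(\theta))
\]
of $\Lambda\varphi$ and $\Lambda\theta$ is zero. Hence there is $\gamma\in\Lambda$
with $\gamma\varphi=\varphi$ and $\gamma\theta=0$.

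Let $f'_{D,t}$ be the result of applying $\gamma$ to $f_{D,t}$ in the
representation $I_D(t\eta_D)$. This is again a meromorphic family in a
finite-dimensional space. The series
\[
E(f'_{D,t},t\eta_D)=\sum_j(\gamma\varphi_{D,j})t^j
\]
is holomorphic at $t=0$, since $\gamma$ kills the forms (\ref{errors}). So its
value $\gamma\varphi_{D,0}$ is zero or a leading term. Moreover
$\sum_D\gamma\varphi_{D,0}=\gamma\varphi=\varphi$. Thus $V\subset\calE_0(G)$.

For (1), let $\varphi$ be a non-zero vector in an irreducible subrepresentation
$\pi$. Let $T$ contain all places where $\varphi$ is not spherical. Under $G_S$,
the form $\varphi$ generates the irreducible representation
$\bigotimes_{v\in S}\pi_v$. Hence $\varphi\in\calE_0(G)$.

For (2), choose $c$ and $0\ne\varphi\in X\cap\calA(G)_c$, and take $T$ in the
same way. Under $G_S$, the form $\varphi$ generates a representation of finite
length whose constituents all have Iwahori-fixed vectors. Any irreducible
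subrepresentation of it lies in $X\cap\calE_0(G)$. \qed

\section{An eigenform on $\SL_6$ which is not a sum of leading terms}

In this section, $G=\SL_6$. Theorem \ref{franke} holds for this group too, but
$W_D$ need not be a reflection group. We use this to construct an eigenform
outside $\calE_0(G)$.

Let $\chi$ be a Hecke character of order $6$. Let $M$ be the diagonal torus, and
$\sigma$ the restriction to $M$ of $1\boxtimes\chi\boxtimes\cdots\boxtimes\chi^5$.
The datum $D=(M,\sigma)$ has $\lambda_D=0$, so $E(f,z)$ is holomorphic at $0$.
The group $W_D$ is generated by a cyclic permutation $w$ of order $6$. Let
$\zeta$ be a primitive sixth root of unity. Choose linear coordinates
$y_1,\ldots,y_5$ on $\fraka_{M,\bbC}$ with $y_j(wz)=\zeta^jy_j(z)$. The
\emph{weight} of a monomial $y^\alpha$ is $\sum_jj\alpha_j\in\bbZ/6\bbZ$.

Restriction of functions identifies the representation of $\GL_6(\bbA)$ induced
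from $1\boxtimes\cdots\boxtimes\chi^5$ with $I_D$. The permutation $w$ multiplies
this character by $\chi^{\pm1}\circ\det$. So conjugation by
$g\in\GL_6(\bbA_\fini)$ multiplies $M(w,0)$ by $\chi(\det g)^{\pm1}$. Hence every
sixth root of unity is an eigenvalue of $M(w,0)$.

Choose a basis of $I_D$ which consists of eigenvectors of $M(w,0)$. Project the
corresponding constant sections to the eigenspaces of $w$ in $I_D\otimes\calO$.
We obtain an $\calO$-basis $\{f_i(z)\}$ and weights $a_i$ such that
\[
E(f_i(z),z)=\sum_{\alpha}y^\alpha\varphi_{i,\alpha},
\]
where $y^\alpha$ runs through the monomials of weight $a_i$. Every weight occurs
among the $a_i$. The forms $\varphi_{i,\alpha}$ are the images of a basis of
$\calI_D^{W_D}$. By Theorem \ref{franke} with $r=0$, they are linearly
independent.

Fix $i_0$ with $a_{i_0}=2$. The monomials $y_1^2$, $y_4^2$ and $y_1y_3y_4$ all
have weight $2$. Let $\varphi$ be the coefficient of $y_1y_3y_4$ in
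$E(f_{i_0}(z),z)$.

\begin{prop}\label{SL6}
The form $\varphi$ is an eigenform of the center of $U(\frakg)$ and of the
spherical Hecke algebras at almost all places. It does not lie in $\calE_0(G)$.
\end{prop}

\begin{proof}
Each of these operators multiplies $E(f_{i_0}(z),z)$ by a $W_D$-invariant
holomorphic function of $z$. The only monomial of weight $0$ which divides
$y_1y_3y_4$ is $1$. So $\varphi$ is an eigenform.

The space $\calA(G)$ is a direct sum over cuspidal supports \cite[III.3]{MW2},
and a leading term has the cuspidal support of its inducing representation. A
twisted discrete representation with the unitary cuspidal support $(M,\sigma)$
must be cuspidal, by the criterion for square-integrability. In view of the
functional equation, it therefore suffices to consider leading terms attached to
$D$.

Such a leading term is the value at $t=0$ of a series
\[
\sum_ib_i(t)E(f_i(z(t)),z(t))=\sum_{i,\alpha}b_i(t)\,y(t)^\alpha\,
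\varphi_{i,\alpha}
\]
which is holomorphic at $0$. Here the $b_i$ are meromorphic and almost all zero,
and $y(0)=0$. By linear independence, every $b_iy^\alpha$ with $y^\alpha$ of
weight $a_i$ is holomorphic at $0$. Put $b=b_{i_0}$. The identity
\[
(b\,y_1y_3y_4)^2=(b\,y_1^2)(b\,y_4^2)\,y_3^2
\]
shows that $b\,y_1y_3y_4$ vanishes at $t=0$. So every leading term attached to
$D$ lies in the span of the $\varphi_{i,\alpha}$ other than $\varphi$.
\end{proof}

\end{document}
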